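\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cordero, Nicola and Rodino on the super-exponential decay of the Gabor matrix for propagators of constant coefficient evolution equations. The entries are estimated directly, by one shift of contour and the Cauchy--Schwarz inequality with exponential weights. This yields the full statement, with no use of Weyl operators, Wigner distributions or estimates on derivatives of the symbol. Independently, we shorten the proof of their characterization of pseudodifferential operators with Gevrey, analytic and ultra-analytic symbols, by reducing its continuous and discrete forms to the Gaussian window.
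\end{abstract}

\title{Gabor matrices of evolution operators by exponential weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The time-frequency shifts of a window $g\in L^2(\rd)$ are the wave packets
\[
\pi(z)g(y)=e^{2\pi i\xi y}g(y-x),\qquad z=(x,\xi)\in\rdd .
\]
For suitable windows and lattices $\Lambda\subset\rdd$, the packets with $z\in\Lambda$ form a frame of $L^2(\rd)$, see \cite{G}. An operator $T$ is then encoded by its \emph{Gabor matrix}
\[
\la T\pi(z)g,\pi(w)g\ra ,
\]
and one wants to know how fast the entries decrease as $|w-z|$ grows. For pseudodifferential operators with symbols in $S^0_{0,0}$ they decrease faster than any power \cite{RT,G06,GR}. Gevrey and analytic symbols give sub-exponential and exponential rates \cite{GR}.

Cordero, Nicola and Rodino \cite{CNR} found that the rate is \emph{super-exponential} for the propagators of many operators
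\begin{equation}\label{P}
P(\partial_t,D_x)=\partial_t^m+\sum_{k=1}^m a_k(D_x)\partial_t^{m-k},\qquad t\in\R,\ x\in\rd,
\end{equation}
the $a_k$ being polynomials of any degree. Their hypothesis is that, for some $C_0>0$ and $\nu\ge1$,
\begin{equation}\label{H}
(\tau,\zeta)\in\C\times\C^d,\quad P(i\tau,\zeta)=0\ \Longrightarrow\ \im\tau\ge -C_0(1+|\im\zeta|)^\nu .
\end{equation}
It covers all hyperbolic operators, including the weakly hyperbolic ones, and the heat operators $\partial_t+(-\Delta)^k$. Let $\sigma(t,D)$ be the convolution with the forward fundamental solution at time $t$. Their main theorem \cite[Theorem 5.3]{CNR} states that
\begin{equation}\label{goal}
|\la\sigma(t,D)\pi(z)g,\pi(w)g\ra|\le C\exp(-\eps|w-z|^r),\qquad r=\min\Big\{2,\frac{\nu}{\nu-1}\Big\},
\end{equation}
for every window in the Gelfand--Shilov space $S^{1/r}_{1/r}(\rd)$, locally uniformly in $t\ge0$.

The proof in \cite{CNR} starts from a bound for $\sigma(t,\cdot)$ on $\C^d$ and converts it into bounds for all derivatives on $\rd$. It then applies a general theorem on Weyl operators. That theorem rests on a description of ultra-analytic functions by the short-time Fourier transform, on the Gelfand--Shilov regularity of the Wigner distribution of $g$, and on an identity of Gr\"ochenig \cite{G06}. All the treatments of the general case known to us take this route, see \cite{CNR2}, \cite[Section 5.2]{CR} and the account in \cite{CGR}. Direct computations are available for particular equations and Gaussian windows \cite{Berra,CGR,CNR}.

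We show that the bound on $\C^d$ can be used as it stands. Put $\|f\|_\eta=\|e^{2\pi\eta y}f(y)\|_{L^2}$. Moving the integration in Plancherel's formula from $\rd$ to $\rd+i\eta$ gives
\[
|\la\sigma(D)f,h\ra|\le\sup_{\xi\in\rd}|\sigma(\xi+i\eta)|\;\|f\|_\eta\,\|h\|_{-\eta}.
\]
For two wave packets centred at $x$ and $x'$, the right-hand side is $e^{-2\pi\eta(x'-x)}$ times a factor which does not depend on the centres. A good choice of $\eta$ gives the decay in $x'-x$. The same weights, placed on the Fourier side, give the decay in frequency, and this proves \eqref{goal} (Theorem \ref{main} below). The bound on $\C^d$, which is quoted in \cite{CNR}, is also proved here. The only outside tools are Cauchy's theorem, Plancherel's theorem and the inequalities of Cauchy--Schwarz and Young.

The ingredients are classical. Conjugation by exponential weights is the method of Combes and Thomas \cite{CT} and of Davies \cite{D87}, who used it in \cite{D95} to obtain the exponent $2k/(2k-1)$ for heat kernels of order $2k$; for a recent use in evolution equations see \cite{STW}. Estimates of the solution in the complex domain, combined with Young duality, go back to Gelfand and Shilov \cite{GS3}. Our contribution is the observation that this method, applied in position and in frequency, replaces the whole pseudodifferential part of the proof of \eqref{goal}.

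The characterization of Weyl operators in \cite[Theorems 4.2 and 4.4]{CNR} has an interest of its own, so we give a shorter proof of it too (Theorem \ref{weyl}). Here the gain is more modest. The identity of \cite{G06} is still the starting point, but it is needed only for a Gaussian, and the converse implication is obtained by dividing by that Gaussian. A single change of window, in the spirit of \cite[Theorem 3.2]{G06}, handles both general windows and lattices. For a related description of Gevrey symbols by Gaussian cut-offs see \cite[Section 4]{HLSZ}.

Section 2 collects notation and an elementary lemma. Section 3 treats Fourier multipliers with entire symbols, and Section 4 applies the result to evolution equations. Section 5, on pseudodifferential operators, plays no role in the proof of \eqref{goal}.

\section{Preliminaries}

\subsection{Notations}
The scalar product $xy$ of $\rd$ is extended bilinearly to $\C^d$, and $\zeta^2=\zeta\zeta$. We set $\la f,h\ra=\int f\bar h$, $\hat f(\xi)=\int f(y)e^{-2\pi iy\xi}dy$ and $D=(2\pi i)^{-1}\partial$. The multiplier $\sigma(D)$ is defined by $(\sigma(D)f)^\wedge=\sigma\hat f$. The constant implied by $\lesssim$ never depends on the variables or on the multi-indices. For $z=(x,\xi)$ we have
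\begin{equation}\label{shift}
|\pi(z)g|=|g(\cdot-x)|,\qquad |\widehat{\pi(z)g}|=|\hat g(\cdot-\xi)|.
\end{equation}

\subsection{Gelfand--Shilov spaces}
For $s\ge1/2$ and $A>0$ let
\[
\|f\|_{s,A}=\sup_{\alpha,\beta\in\N^d}\frac{\|y^\alpha\partial^\beta f\|_{L^\infty}}{A^{|\alpha|+|\beta|}(\alpha!\beta!)^s}.
\]
The space $S^s_s(\rd)$ consists of the smooth $f$ with $\|f\|_{s,A}<\infty$ for some $A$, and $\Sigma^1_1(\rd)$ of those with $\|f\|_{1,A}<\infty$ for all $A$. They carry the inductive and the projective limit topology respectively, and they contain the Gaussians \cite{GS2,NR}. We need only the following well-known consequence of the definition.

\begin{lemma}\label{moments}
For $x\in\R^n$ put $\omega_s(x)=\sup_{\alpha\in\N^n}|x^\alpha|/(\alpha!)^s$. There is $c=c(n,s)>0$ such that
\begin{equation}\label{omega}
2^{-s}\exp(c|x|^{1/s})\le\omega_s(x)\le\exp(ns|x|^{1/s}).
\end{equation}
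Every $g\in S^s_s(\rd)$ satisfies, for some $a>0$,
\begin{equation}\label{decay}
|g(y)|+|\hat g(y)|\lesssim\exp(-a|y|^{1/s}),\qquad y\in\rd .
\end{equation}
If $g\in\Sigma^1_1(\rd)$, this holds with $s=1$ and every $a>0$.
\end{lemma}

\begin{proof}
The exponential series gives $\frac12e^{t/2}\le\sup_k t^k/k!\le e^t$ for $t\ge0$. Take $t=|x_j|^{1/s}$, raise to the power $s$, and use all the coordinates for the upper bound in \eqref{omega}, the largest one for the lower bound. If $\|g\|_{s,A}<\infty$, then $|g(y)|\,\omega_s(y/A)\lesssim1$. Also $|(2\pi\xi)^\beta\hat g(\xi)|\le\|\partial^\beta g\|_{L^1}\lesssim A^{|\beta|}(\beta!)^s$, that is, $|\hat g(\xi)|\,\omega_s(2\pi\xi/A)\lesssim1$. Now apply \eqref{omega}.
\end{proof}

\section{Almost diagonalization for Fourier multipliers}

Recall that $\|f\|_\eta=\|e^{2\pi\eta y}f(y)\|_{L^2}$ for $\eta\in\rd$.

\begin{lemma}\label{weights}
Let $\sigma$ be entire on $\C^d$, and let $N(\eta)=\sup_{\xi\in\rd}|\sigma(\xi+i\eta)|$ be locally bounded. For $f,h\in L^2(\rd)$ and $\eta\in\rd$ we have, whenever the norms on the right are finite,
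\begin{align}
|\la\sigma(D)f,h\ra|&\le N(\eta)\,\|f\|_\eta\,\|h\|_{-\eta},\label{A}\\
|\la\sigma(D)f,h\ra|&\le N(0)\,\|\hat f\|_\eta\,\|\hat h\|_{-\eta}.\label{B}
\end{align}
\end{lemma}

\begin{proof}
Since $\la\sigma(D)f,h\ra=\int\sigma\hat f\,\overline{\hat h}$, \eqref{B} is the Cauchy--Schwarz inequality. For \eqref{A} we may assume $f,h\in C_c^\infty(\rd)$, because $\sigma(D)$ is bounded on $L^2$ and test functions are dense in $L^2((1+e^{\pm4\pi\eta y})dy)$. Then $\sigma(\zeta)\hat f(\zeta)\overline{\hat h(\bar\zeta)}$ is entire, and rapidly decreasing in $\re\zeta$ when $\im\zeta$ stays bounded. By Cauchy's theorem,
\begin{equation}\label{contour}
\la\sigma(D)f,h\ra=\int_{\rd}\sigma(\xi+i\eta)\,\hat f(\xi+i\eta)\,\overline{\hat h(\xi-i\eta)}\,d\xi .
\end{equation}
The last two factors come from the Fourier transforms of $e^{2\pi\eta y}f$ and $e^{-2\pi\eta y}h$, so Cauchy--Schwarz and Plancherel give \eqref{A}.
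\end{proof}

\begin{theorem}\label{mult}
Let $1<r\le2$, $1/p+1/r=1$ and $g\in S^{1/r}_{1/r}(\rd)$. Let $\sigma$ be entire, with
\begin{equation}\label{growth}
|\sigma(\xi+i\eta)|\le K\exp(K|\eta|^p),\qquad \xi,\eta\in\rd .
\end{equation}
There are $C,\eps>0$, depending only on $K$, $r$ and $g$, such that
\[
|\la\sigma(D)\pi(z)g,\pi(w)g\ra|\le C\exp(-\eps|w-z|^r),\qquad z,w\in\rdd .
\]
\end{theorem}

\begin{proof}
Let $a$ be as in \eqref{decay}, with $s=1/r$. Young's inequality gives $2\pi|\eta||y|\le\frac a2|y|^r+b|\eta|^p$ for some $b>0$, whence
\[
\|g\|_\eta+\|\hat g\|_\eta\lesssim\exp(b|\eta|^p).
\]
Write $z=(x,\xi)$, $w=(x',\xi')$. By \eqref{shift}, $\|\pi(z)g\|_\eta=e^{2\pi\eta x}\|g\|_\eta$ and $\|\widehat{\pi(z)g}\|_\eta=e^{2\pi\eta\xi}\|\hat g\|_\eta$. Therefore, with $L=K+2b$,
\[
|\la\sigma(D)\pi(z)g,\pi(w)g\ra|\lesssim K\exp(L|\eta|^p-2\pi\eta q),\qquad\eta\in\rd,
\]
both for $q=x'-x$, by \eqref{A}, and for $q=\xi'-\xi$, by \eqref{B}. Let $q$ be the longer of these two vectors, so that $|q|^r\ge\frac12|w-z|^r$. Choose $\eta$ in the direction of $q$, of length $\delta|q|^{r-1}$, where $L\delta^{p-1}=\pi$. Since $(r-1)p=r$, the exponent equals $-\pi\delta|q|^r$. The estimate follows with $\eps=\pi\delta/2$.
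\end{proof}

\section{Applications to evolution equations}

Let $P$ be as in \eqref{P}. For $\zeta\in\C^d$, let $\sigma(\cdot,\zeta)$ be the unique solution of
\[
P(\partial_t,\zeta)\,\sigma(t,\zeta)=\delta(t)
\]
which vanishes for $t<0$; at $t=0$ we take the limit from the right. For real $\zeta$ this is the Fourier transform in $x$ of the forward fundamental solution, and $\sigma(t,D)$ is the propagator in \eqref{goal}. The next estimate is classical, cf.\ \cite{GS3}.

\begin{lemma}\label{ode}
For $t\ge0$ the function $\sigma(t,\cdot)$ is entire, and
\[
|\sigma(t,\zeta)|\le\frac{t^{m-1}}{(m-1)!}\,e^{t\rho(\zeta)},\qquad \rho(\zeta)=\max\{-\im\tau:\ P(i\tau,\zeta)=0\}.
\]
\end{lemma}

\begin{proof}
For $t\ge0$, $\sigma(\cdot,\zeta)$ solves the homogeneous equation with Cauchy data $(0,\dots,0,1)$. It is thus an entry of $e^{tA(\zeta)}$, where the companion matrix $A(\zeta)$ is polynomial in $\zeta$, and so it is entire in $\zeta$. Now fix $\zeta$ and factor $P(\partial_t,\zeta)=\prod_{j=1}^m(\partial_t-i\tau_j)$. The functions $e_j(t)=e^{i\tau_jt}\mathbf 1_{t\ge0}$ satisfy $(\partial_t-i\tau_j)e_j=\delta$, so $\sigma(\cdot,\zeta)=e_1*\dots*e_m$. Each $|e_j|$ is at most $e^{t\rho(\zeta)}\mathbf 1_{t\ge0}$, and the $m$-fold convolution of this function is the stated bound.
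\end{proof}

We can now prove the theorem of \cite{CNR}.

\begin{theorem}\label{main}
Let $P$ satisfy \eqref{H}, let $r=\min\{2,\nu/(\nu-1)\}$ (so $r=2$ if $\nu=1$), and let $g\in S^{1/r}_{1/r}(\rd)$. For every $t_0>0$ there are $C,\eps>0$ such that
\[
|\la\sigma(t,D)\pi(z)g,\pi(w)g\ra|\le C\exp(-\eps|w-z|^r),\qquad z,w\in\rdd,\quad 0\le t\le t_0 .
\]
\end{theorem}

\begin{proof}
The exponent conjugate to $r$ is $p=\max\{2,\nu\}$, and \eqref{H} gives $\rho(\xi+i\eta)\le2^pC_0(1+|\eta|^p)$. By Lemma \ref{ode}, the symbols $\sigma(t,\cdot)$, $0\le t\le t_0$, satisfy \eqref{growth} with one and the same $K$. Apply Theorem \ref{mult}.
\end{proof}

The rest of this section concerns the verification of \eqref{H}. The operator $P$ is hyperbolic with respect to $t$ when $\deg a_k\le k$ for all $k$ and $\rho$ is bounded above on $\rd$. The next result is \cite[Proposition 5.4]{CNR}, where it is derived from the theory of hyperbolicity cones. We use instead a standard Phragm\'en--Lindel\"of argument, cf.\ \cite{GS3,CS}.

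\begin{proposition}
A hyperbolic operator satisfies \eqref{H} with $\nu=1$. Hence Theorem \ref{main} holds for it with $r=2$.
\end{proposition}

\begin{proof}
Let $\rho\le C_1$ on $\rd$. Since $\deg a_k\le k$, the roots satisfy $|\tau|\le C_2(1+|\zeta|)$. An entire function on $\C$ with $|F(\lambda)|\lesssim e^{b|\lambda|}$ obeys $|F(i)|\le e^b\sup_\R|F|$, see \cite[Theorem 6.2.4]{Boas}. By Lemma \ref{ode} this applies to $F(\lambda)=\sigma(t,\xi+\lambda\eta)$ with $b=tC_2|\eta|$, and yields
\[
|\sigma(t,\xi+i\eta)|\le\frac{t^{m-1}}{(m-1)!}\,e^{t(C_1+C_2|\eta|)},\qquad t\ge0 .
\]
So the Laplace transform of $\sigma(\cdot,\xi+i\eta)$ is holomorphic for $\re\lambda>C_1+C_2|\eta|$. Its product with $P(\lambda,\xi+i\eta)$ is $1$, so this polynomial has no zero there. Thus $\rho(\xi+i\eta)\le C_1+C_2|\eta|$.
\end{proof}

\begin{example}
The method also gives explicit constants. Let $P=\partial_t^2-\Delta+\kappa^2$, $\kappa\ge0$, be the wave or Klein--Gordon operator. The roots satisfy $\tau^2=4\pi^2\zeta^2+\kappa^2$, so
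\[
2(\im\tau)^2=|\tau^2|-\re\tau^2\le8\pi^2|\im\zeta|^2,
\]
and Lemma \ref{ode} gives $N(\eta)\le te^{2\pi t|\eta|}$. Take $g(y)=2^{d/4}e^{-\pi|y|^2}$. Formula \eqref{contour} is valid for $f=\pi(x,\xi)g$ and $h=\pi(x',\xi')g$, and $|\hat f(\cdot+i\eta)|=e^{2\pi\eta x+\pi|\eta|^2}g(\cdot-\xi)$. Hence
\[
|\la\sigma(t,D)f,h\ra|\le t\,e^{2\pi(|\eta|^2+t|\eta|-\eta(x'-x))}\,e^{-\frac\pi2|\xi'-\xi|^2}.
\]
Choosing $\eta$ along $x'-x$, of length $\frac12(|x'-x|-t)_+$, we obtain
\[
|\la\sigma(t,D)f,h\ra|\le t\exp\Big(-\frac\pi2\big[|\xi'-\xi|^2+(|x'-x|-t)_+^2\big]\Big)
\]
in every dimension. In \cite[Example 5.5]{CNR} this bound is proved for $\kappa=0$ and $d\le3$, where the fundamental solution is a positive measure.
\end{example}

\begin{example}
For $P=\partial_t+(-\Delta)^k$ we have $\rho(\zeta)=-\re(4\pi^2\zeta^2)^k$. This is homogeneous of degree $2k$ and negative on $\rd\setminus\{0\}$. It is therefore nonpositive in a cone $|\im\zeta|\le c|\re\zeta|$, and $O(|\im\zeta|^{2k})$ outside it. So $\nu=2k$ and $r=2k/(2k-1)$, as in \cite[Example 5.6]{CNR}.
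\end{example}

\section{Almost diagonalization for pseudodifferential operators}

\subsection{Weights and Weyl operators}
Fix $s\ge1/2$. Let $v$ be a continuous, positive, even and submultiplicative weight on $\rdd$; such a weight grows at most exponentially. From now on $m$ denotes a positive measurable function with $m(z+w)\lesssim m(z)v(w)$. We fix an index $\theta\in[1/2,s]$ and a space $\cX$ of test functions, in one of two ways:
\begin{itemize}
\item[(a)] $\cX=S^\theta_\theta$, and $v(z)\lesssim\exp(\eps|z|^{1/\theta})$ for every $\eps>0$ (this is automatic if $\theta<1$);
\item[(b)] $\cX=\Sigma^1_1$, and $\theta=1$.
\end{itemize}
A function dominated by $v$ defines, by integration, an element of $\cX'(\rdd)$. The Weyl operator with symbol $\sigma\in\cX'(\rdd)$ is defined by
\[
\la\sigma^wf,h\ra=\sigma\big(W(f,h)\big),\qquad
W(f,h)(x,\xi)=\int f\Big(x+\frac y2\Big)\overline{h\Big(x-\frac y2\Big)}e^{-2\pi iy\xi}dy .
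\]
This form is separately continuous on $\cX(\rd)\times\cX(\rd)$, see \cite{Toft}; that fact belongs to the definition of $\sigma^w$, here as in \cite{CNR}. The estimate to be studied is
\begin{equation}\label{M}
|\la\sigma^w\pi(z)g,\pi(w)g\ra|\lesssim m\Big(\frac{z+w}2\Big)\exp(-\eps|w-z|^{1/s})\quad\text{for some }\eps>0 .
\end{equation}
In Leibniz and binomial expansions we shall use
\begin{equation}\label{binom}
\sum_{\beta\le\alpha}\binom\alpha\beta A^{|\alpha-\beta|}((\alpha-\beta)!)^s\,B^{|\beta|}(\beta!)^s\le(A+B)^{|\alpha|}(\alpha!)^s .
\end{equation}

\subsection{Change of window}
Let $\mu$ be Lebesgue measure on $\rdd$ or the counting measure of a lattice $\Lambda$. We call $(g,\gamma,\mu)$ \emph{reproducing} if $g,\gamma\in\cX$ and, weakly in $L^2$,
\begin{equation}\label{repr}
f=\int\la f,\pi(z)\gamma\ra\,\pi(z)g\,d\mu(z),\qquad f\in L^2(\rd).
\end{equation}
For Lebesgue measure this holds for any $g\ne0$, with $\gamma=g/\|g\|_{L^2}^2$, by \cite[Corollary 3.2.3]{G}. On a lattice it holds when $g$ generates a Gabor frame with dual window $\gamma$. The first lemma is standard, cf.\ \cite{GZ}.

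\begin{lemma}\label{conv}
Let $(g,\gamma,\mu)$ be reproducing and $f\in\cX$. Then
\begin{equation}\label{overlap}
|\la f,\pi(z)\gamma\ra|\lesssim\exp(-c|z|^{1/\theta})
\end{equation}
for some $c>0$ in case {\rm(a)}, and for every $c>0$ in case {\rm(b)}. The integral \eqref{repr} converges in $\cX$.
\end{lemma}

\begin{proof}
Let $z=(x,\xi)$. From \eqref{decay} and $|y|^{1/\theta}+|y-x|^{1/\theta}\ge\frac12|y|^{1/\theta}+\frac12|x/2|^{1/\theta}$ we get $|\la f,\pi(z)\gamma\ra|\lesssim\exp(-\frac a2|x/2|^{1/\theta})$. By Plancherel the same holds with $\xi$ in place of $x$, which gives \eqref{overlap}.

Expanding $y^\alpha\partial^\beta\pi(z)g=\pi(z)(y+x)^\alpha(\partial+2\pi i\xi)^\beta g$ and using \eqref{binom}, we find
\begin{equation}\label{norm}
\|\pi(z)g\|_{\theta,A+B}\le\omega_\theta(2\pi z/B)\,\|g\|_{\theta,A},\qquad A,B>0 .
\end{equation}
Being continuous in the Schwartz topology, $z\mapsto\pi(z)g$ is then continuous for $\|\cdot\|_{\theta,A'}$ whenever $A'>A+B$. By \eqref{omega} and \eqref{overlap}, the integral \eqref{repr} converges absolutely in this norm, for large $A,B$ in case (a) and for all $A,B$ in case (b).
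\end{proof}

\begin{lemma}\label{change}
Let $(g,\gamma,\mu)$ be reproducing, and let \eqref{M} hold for $z,w$ in the support of $\mu$. Then \eqref{M} holds for all $z,w\in\rdd$, with any $h\in\cX$ in place of $g$.
\end{lemma}

\begin{proof}
Put $k(X)=|\la h,\pi(X)\gamma\ra|$. Expand $\pi(z)h$ and $\pi(w)h$ by \eqref{repr}. Lemma \ref{conv} gives
\[
|\la\sigma^w\pi(z)h,\pi(w)h\ra|\le\iint k(z'-z)\,k(w'-w)\,|\la\sigma^w\pi(z')g,\pi(w')g\ra|\,d\mu(z')\,d\mu(w').
\]
Insert \eqref{M}, together with
\begin{gather*}
m\Big(\frac{z'+w'}2\Big)\lesssim m\Big(\frac{z+w}2\Big)v\Big(\frac{z'-z}2\Big)v\Big(\frac{w'-w}2\Big),\\
|w'-z'|^{1/s}\ge\tfrac19|w-z|^{1/s}-|z'-z|^{1/s}-|w'-w|^{1/s}.
\end{gather*}
We obtain the right-hand side of \eqref{M}, with $\eps/9$, times two $\mu$-integrals of translates of $k(X)v(X/2)\exp(\eps|X|^{1/s})$. We may assume $\eps$ small. By \eqref{overlap} and (a) or (b), this function is then $\lesssim\exp(-c'|X|^{1/\theta})$ with $c'>0$, so the two integrals are bounded uniformly in $z,w$.
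\end{proof}

\subsection{The characterization}
Theorem 4.2 of \cite{CNR} corresponds to case (a) with $\theta=s$ and to case (b) of the next statement. Their Theorem 4.4 corresponds to $\theta=1/2$, since it concerns the frames of \cite{GL}, for which $g,\gamma\in S^{1/2}_{1/2}$.

\begin{theorem}\label{weyl}
Let $g\in\cX(\rd)\setminus\{0\}$ and $\sigma\in\cX'(\rdd)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\sigma$ is a smooth function and, for some $A>0$,
\[
|\partial^\alpha\sigma(X)|\lesssim m(X)A^{|\alpha|}(\alpha!)^s,\qquad X\in\rdd,\ \alpha\in\N^{2d}.
\]
\item[(ii)] The estimate \eqref{M} holds for $z,w\in\rdd$.
\end{itemize}
If $g$ generates a Gabor frame on $\Lambda$ with a dual window in $\cX$, they are also equivalent to:
\begin{itemize}
\item[(iii)] The estimate \eqref{M} holds for $z,w\in\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{change}, (iii) is equivalent to (ii), and (ii) does not depend on $g$. So let $g(y)=2^{-d/4}e^{-\pi|y|^2}$. Put $\Phi(X)=e^{-2\pi X^2}$ and $\Phi_u=\Phi(\cdot-u)$. A Gaussian integration shows that, up to a constant factor of modulus one,
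\[
W(\pi(z)g,\pi(w)g)(X)=e^{-2\pi iYX}\Phi_u(X),\qquad u=\frac{z+w}2,\quad Y=j(w-z),
\]
where $j(x,\xi)=(\xi,-x)$. Thus (ii) says that $F_u(Y)=\sigma(e^{-2\pi iY\cdot}\Phi_u)$, the Fourier transform of $\sigma\Phi_u$, satisfies
\begin{equation}\label{F}
|F_u(Y)|\lesssim m(u)\exp(-\eps|Y|^{1/s}),\qquad u,Y\in\rdd .
\end{equation}
For real $X$ and complex $Z$ we have $|\Phi(X+Z)|\le e^{-\pi|X|^2+6\pi|Z|^2}$ and $|1/\Phi(Z)|\le e^{2\pi|Z|^2}$. Cauchy's inequalities, with radii $\sqrt{\alpha_l}$, $l=1,\dots,2d$, give
\begin{equation}\label{gauss}
|\partial^\alpha\Phi(X)|\le e^{6\pi|\alpha|}(\alpha!)^{1/2}e^{-\pi|X|^2},\qquad
|\partial^\alpha(1/\Phi)(0)|\le e^{2\pi|\alpha|}(\alpha!)^{1/2}.
\end{equation}

(i) $\Rightarrow$ (ii). We have $m(X)\lesssim m(u)v(X-u)$ and $s\ge1/2$. Leibniz' rule, \eqref{binom} and \eqref{gauss} give, with $B=A+e^{6\pi}$,
\[
|(2\pi Y)^\alpha F_u(Y)|\le\|\partial^\alpha(\sigma\Phi_u)\|_{L^1}\lesssim m(u)B^{|\alpha|}(\alpha!)^s .
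\]
By \eqref{omega} this implies \eqref{F}.

(ii) $\Rightarrow$ (i). Let $G_u$ be the inverse Fourier transform of $F_u$. By \eqref{F} and \eqref{omega} it is smooth and, for $B$ large,
\[
\|\partial^\alpha G_u\|_{L^\infty}\le B^{|\alpha|}(\alpha!)^s\int\omega_s(2\pi Y/B)|F_u(Y)|\,dY\lesssim m(u)B^{|\alpha|}(\alpha!)^s .
\]
By Leibniz' rule, \eqref{binom} and \eqref{gauss}, the quotient $G_u/\Phi_u$ satisfies the estimate in (i) at the point $X=u$, with $A=B+e^{2\pi}$. It remains to see that $G_u/\Phi_u=\sigma$.

If $\sigma$ is a function with $\sigma\Phi_u\in L^1$, acting by integration, this is Fourier inversion. For a general $\sigma\in\cX'$, let $\psi=e^{-2\pi iY'\cdot}\Phi_{u'}$. The integral $\psi\Phi_u=\int\hat\psi(-Y)e^{-2\pi iY\cdot}\Phi_u\,dY$ converges in $\cX$ by \eqref{norm}, so $\sigma(\psi\Phi_u)=\int G_u\psi$. The left-hand side is symmetric in $u,u'$, and $Y'$ is arbitrary, so $G_u\Phi_{u'}=G_{u'}\Phi_u$. Hence $\tilde\sigma=G_u/\Phi_u$ does not depend on $u$, and it satisfies (i). The functionals $\tilde\sigma$ and $\sigma$ agree on all time-frequency shifts of $\Phi$. By Lemma \ref{conv}, in dimension $2d$, they are equal.
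\end{proof}

\begin{thebibliography}{99}

\bibitem{Berra} M.~Berra, \emph{Gabor frame decomposition of evolution operators and applications}, arXiv:1308.2640.

\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{CT} J.~M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{CGR} E.~Cordero, G.~Giacchi and L.~Rodino, \emph{Wigner and Gabor phase-space analysis of propagators for evolution equations}, arXiv:2511.19400.

\bibitem{CNR} E.~Cordero, F.~Nicola and L.~Rodino, \emph{Gabor representations of evolution operators}, Trans. Amer. Math. Soc. 367 (2015), 7639--7663. Statement numbers refer to the preprint arXiv:1209.0945.

\bibitem{CNR2} E.~Cordero, F.~Nicola and L.~Rodino, \emph{Gabor wave packets and evolution operators}, arXiv:1407.0997.

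\bibitem{CR} E.~Cordero and L.~Rodino, \emph{Time-Frequency Analysis of Operators}, De Gruyter, Berlin, 2020.

\bibitem{CS} T.~Coulhon and A.~Sikora, \emph{Gaussian heat kernel upper bounds via Phragm\'en--Lindel\"of theorem}, arXiv:math/0609429.

\bibitem{D87} E.~B.~Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

\bibitem{D95} E.~B.~Davies, \emph{Uniformly elliptic operators with measurable coefficients}, J. Funct. Anal. 132 (1995), 141--169.

\bibitem{GS2} I.~M.~Gelfand and G.~E.~Shilov, \emph{Generalized Functions, Vol.~2}, Academic Press, New York, 1968.

\bibitem{GS3} I.~M.~Gelfand and G.~E.~Shilov, \emph{Generalized Functions, Vol.~3}, Academic Press, New York, 1967.

\bibitem{G} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{G06} K.~Gr\"ochenig, \emph{Time-frequency analysis of Sj\"ostrand's class}, Rev. Mat. Iberoam. 22 (2006), 703--724.

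\bibitem{GL} K.~Gr\"ochenig and Y.~Lyubarskii, \emph{Gabor (super)frames with Hermite functions}, Math. Ann. 345 (2009), 267--286.

\bibitem{GR} K.~Gr\"ochenig and Z.~Rzeszotnik, \emph{Banach algebras of pseudodifferential operators and their almost diagonalization}, Ann. Inst. Fourier 58 (2008), 2279--2314.

\bibitem{GZ} K.~Gr\"ochenig and G.~Zimmermann, \emph{Spaces of test functions via the STFT}, J. Funct. Spaces Appl. 2 (2004), 25--53.

\bibitem{HLSZ} M.~Hitrik, R.~Lascar, J.~Sj\"ostrand and M.~Zerzeri, \emph{Semiclassical Gevrey operators and magnetic translations}, arXiv:2009.09128.

\bibitem{NR} F.~Nicola and L.~Rodino, \emph{Global Pseudo-Differential Calculus on Euclidean Spaces}, Birkh\"auser, Basel, 2010.

\bibitem{RT} R.~Rochberg and K.~Tachizawa, \emph{Pseudodifferential operators, Gabor frames, and local trigonometric bases}, in Gabor Analysis and Algorithms, Birkh\"auser, Boston, 1998, 171--192.

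\bibitem{STW} J.~Simo Tekeu and M.~Waurick, \emph{Finite propagation speed for evolutionary equations}, arXiv:2611.26876.

\bibitem{Toft} J.~Toft, \emph{The Bargmann transform on modulation and Gelfand--Shilov spaces, with applications to Toeplitz and pseudo-differential operators}, J. Pseudo-Differ. Oper. Appl. 3 (2012), 145--227.

\end{thebibliography}

\end{document}
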